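\documentclass[11pt]{amsart}
\usepackage[mathscr]{eucal}
\usepackage{amsfonts,amsmath,amsthm,amssymb,latexsym}

\theoremstyle{plain}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Cor}[equation]{Corollary}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Lem}[equation]{Lemma}
\numberwithin{equation}{section}

\newcommand{\bx}{\mathbin{\Box}}
\newcommand{\cc}[2]{\mathbin{{}_{#1}\!\circ_{#2}}}
\newcommand{\Bi}{{\mathscr{B}i\mathscr{L}ie}}
\newcommand{\B}{{\mathbf{B}}}
\newcommand{\K}{{\mathbf{K}}}
\newcommand{\M}{{\mathbf{M}}}
\newcommand{\Z}{{\mathbf{Z}}}
\newcommand{\F}{{\mathscr{F}}}
\newcommand{\PP}{{\mathscr{P}}}
\newcommand{\QQ}{{\mathscr{Q}}}
\newcommand{\Id}{{\mathtt{Id}}}
\newcommand{\op}{{\mathtt{op}}}
\newcommand{\In}{{\mathrm{In}}}
\newcommand{\Out}{{\mathrm{Out}}}
\newcommand{\Ver}{{\mathrm{Vert}}}
\newcommand{\kk}{{\Bbbk}}

\begin{document}
\title{KOSZUL DIOPERADS AND CUBES OF TREES}
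\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of two results of Gan: the Koszul complex detects
Koszulity of a quadratic dioperad, and the dioperad of Lie bialgebras is
Koszul. Each proof breaks a complex of trees into cubes of isomorphisms.
\end{abstract}

\maketitle

\section*{\bf Introduction}

Gan \cite{Ga} extended the Koszul duality of Ginzburg--Kapranov \cite{GiK}
from operads to dioperads, which govern operations with several inputs and
outputs composed along trees. His two main results are a criterion and an
example. A quadratic dioperad is Koszul exactly when its Koszul complex is
exact (\cite{Ga} Theorem 5.2), and the dioperad of Lie bialgebras is Koszul
(\cite{Ga} Corollary 5.10). The purpose of this note is to prove both by
elementary means. We take only definitions from \cite{Ga}, and our only
homological tools are the K\"unneth formula and the long exact sequence.

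Gan proves the criterion by passing to levelled forests, following
Shnider--Van Osdol \cite{SVO}; this takes two spectral sequences and
Priddy's theorem \cite{Pr} for an auxiliary algebra. His example needs, in
addition, Markl's distributive laws \cite{M} and the Koszulity of the Lie
operad. Vallette \cite{V}, extending work of Fresse \cite{F}, proved the
criterion for properads, using the acyclicity of the augmented bar
construction and comparison lemmas for quasi-free modules. Markl--Voronov
\cite{MV} reproved the example by perturbation from Kontsevich's
$\frac12$PROPs. Recently Khoroshkin gave two general methods for proving
that a dioperad is Koszul. One uses a sequence of filtrations to reduce the
question to twisted associative algebras \cite{K1}. The other imports
Gr\"obner bases from coloured shuffle operads, and has the Frobenius and
Lie bialgebra dioperads among its examples \cite{K2}.

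Here is the idea. A complex shaped like a cube, with an isomorphism along
every edge, is exact. For the criterion, we describe the augmented bar
construction by trees in which some of the last vertices are marked. The
markings of a fixed tree form a cube, and both implications then come from
one long exact sequence. For the example, we work with the quadratic dual,
whose bar complex has one basis vector for each directed tree. We call
certain edges of trivalent trees good, and show that every tree arises from
exactly one trivalent tree by contracting good edges. The sets of good
edges of a fixed trivalent tree again form a cube. This gives a direct
computation of the homology of directed trees, a question raised at the end
of \cite{Ga}.

Several ingredients are borrowed. The strategy of comparing the Koszul
complex with the augmented bar construction is that of \cite{F} and
\cite{V}; our simplification is that a cube and an exact sequence replace
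the contracting homotopy and the comparison lemmas. Filtering a bar complex
into cubes is the mechanism of the PBW criteria of Priddy \cite{Pr} and
Hoffbeck \cite{H}, and of shellings; cf.\ \cite{TZ} for undirected trees
and \cite{Ka} for the use of unique local maxima. Good edges amount to a
quadratic rewriting system, in the spirit of \cite{K2}, but we need no
rewriting theory, coloured operads or prior Koszulity result. Counting
directed paths is an idea of Kontsevich; see \cite{MV}.

We fix notation in \S\ref{sec:1} and introduce marked trees in
\S\ref{sec:2}. The criterion is Theorem \ref{Thm:K} in \S\ref{sec:3}, and
the example is Corollary \ref{Cor:Bi} in \S\ref{sec:4}.

\section{\bf Bar complex}\label{sec:1}
All vector spaces are finite dimensional super vector spaces over a field
$\kk$, with the Koszul sign rule. All dioperads $\PP$ have zero
differential and $\PP(1,1)=\kk$.

\subsection{}
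Trees are directed from the leaves to the roots, and every vertex has an
incoming and an outgoing edge. An \emph{$(m,n)$-tree} has $m$ labelled
roots and $n$ labelled leaves, together called \emph{legs}. Writing $|v|$
for the valency of $v$, we have
\begin{equation}\label{eqn:val}
\sum_{v\in\Ver(T)}(|v|-2)=m+n-2.
\end{equation}
Except in the levelled trees of \S\ref{sec:3}, we require $|v|\geq3$ for
all $v$. An internal edge is then determined by the partition of the legs
that it induces. Hence distinct sets $J$ of internal edges of $T$ give
distinct contracted trees $T/J$.

Put $\PP(v)=\PP(\Out(v),\In(v))$ and $\PP(T)=\bigotimes_v\PP(v)$.
Composition in $\PP$ gives maps $c_J:\PP(T)\to\PP(T/J)$. By associativity,
contracting $J$ in several stages yields the same map.

\subsection{}
Attach an odd variable $\theta_v$ to each vertex, and let $\partial_v$ be
the derivative with respect to $\theta_v$. For a set $W$ of vertices, let
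$\det(W)$ be the line spanned by $\prod_{v\in W}\theta_v$. The \emph{bar
complex} is given by $\B\PP(1,1)=\kk$ and, for $m+n\geq3$,
\[
\B\PP(m,n)=\bigoplus_{(m,n)\text{-trees }T}\det(\Ver(T))\otimes\PP(T),
\qquad
d'=\sum_{e:\,u\to v}\theta_{uv}\partial_v\partial_u\otimes c_{\{e\}},
\]
where $uv$ is the vertex produced by contracting $e$. We grade it by the
number of vertices. The top degree is $m+n-2$, and is carried by the
trivalent trees. Let $\Z\PP(m,n)\subset\B\PP(m,n)$ be the subcomplex of
cycles of top degree.

A quadratic dioperad $\PP$ is \emph{Koszul} if $\B\PP(m,n)/\Z\PP(m,n)$ is
exact for all $m,n$, that is, if the bar complexes have homology only in
top degree. This is the definition of \cite{Ga} \S3.2, because the cobar
dual used there is the linear dual of $\B\PP(m,n)$, tensored with a line.

\subsection{}\label{sec:dual}
As in \cite{Ga}, a \emph{quadratic} dioperad is a quotient $\PP=\F(E)/(R)$
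of a free dioperad, where $E$ lives in arities $(1,2)$ and $(2,1)$, and $R$
in the arities with $m+n=4$. Let $sE$ be $E$ with its parity reversed, and
let $\alpha:sE\to E$ be the odd identity map. In a tree with two vertices
we write the head of the internal edge first. Then $\alpha\otimes\alpha$
identifies $\F(sE)(m,n)$ with $\F(E)(m,n)$ for $m+n=4$. Let $R^\perp$ be
the annihilator of $(\alpha\otimes\alpha)^{-1}R$, and put
\[
\PP^\perp=\F((sE)^*)/(R^\perp).
\]
This is the dioperad $\Lambda\PP^!$ of \cite{Ga}, with degrees read
modulo $2$.

The top degree of $\B\PP$ is $\F(sE)$. There $d'$ is a sum over trees with
one $4$-valent vertex, and at that vertex it is the quotient by
$(\alpha\otimes\alpha)^{-1}R$. So the kernel of $d'$ is the annihilator of
the ideal $(R^\perp)$, that is, $\Z\PP=(\PP^\perp)^*$. Moreover $\alpha^*$
identifies $E^*$ with $s((sE)^*)$, and $\alpha^*\otimes\alpha^*$ carries
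the annihilator of $R$ onto $R^\perp$. Hence $\PP^{\perp\perp}=\PP$.

\subsection{}
A finitely filtered complex has no homology in any degree where its
subquotients have none. We combine this with the following observation.

\begin{Lem}\label{Lem:cube}
Let $X$ be a nonempty finite set. Let $C=\bigoplus_{J\subset X}C_J$ be a
complex whose differential is a sum of isomorphisms $C_J\to C_{J\cup\{x\}}$,
one for each $J$ and each $x\notin J$. Then $C$ is exact.
\end{Lem}
\begin{proof}
Fix $x\in X$. Then $C$ is the cone of an isomorphism from the part with
$x\notin J$ to the part with $x\in J$.
\end{proof}

\section{\bf Marked trees}\label{sec:2}
In this section $m+n\geq3$.

\subsection{}
Call a vertex \emph{terminal} if all its outgoing edges are roots. A
\emph{marked tree} $(T,U)$ is a tree $T$ with a possibly empty set $U$ of
terminal vertices, which we call marked. Summing over marked $(m,n)$-trees,
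put
\[
\M\PP(m,n)=\bigoplus_{(T,U)}\det(\Ver(T)\setminus U)\otimes\PP(T),
\]
graded by the number of unmarked vertices. Define $d'$ as before, using
only the edges between two unmarked vertices.

An unmarked vertex $v$ is \emph{ready} if no edge leads from it to an
unmarked vertex. To \emph{absorb} a ready vertex $v$ is to contract the set
$J(v)$ of internal edges leaving $v$, and to mark the resulting vertex,
which is terminal. Put
\[
d''=\sum_{v\text{ ready}}\partial_v\otimes c_{J(v)}.
\]

\begin{Lem}
We have $(d'+d'')^2=0$.
\end{Lem}
\begin{proof}
We have $d'd'=0$, as in the bar complex. Two absorptions of vertices that
are both ready at the start can be made in either order. So can the
absorption of $v$ and the contraction of an edge not meeting $v$. These
terms cancel in pairs, since the odd operators involved anticommute.

The remaining terms come from an edge $u\to v$ between unmarked vertices.
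Either we contract it and then absorb $uv$, or we absorb $v$ and then
absorb $u$. Each is possible exactly when $v$ is ready and is the only
unmarked vertex to which $u$ points. Both contract the same edges and give
the same marked tree. Their signs are
$\partial_{uv}\theta_{uv}\partial_v\partial_u=\partial_v\partial_u$ and
$\partial_u\partial_v$, so they cancel.
\end{proof}

\begin{Prop}\label{Prop:M}
The complex $(\M\PP(m,n),d'+d'')$ is exact.
\end{Prop}
\begin{proof}
(Cf.\ \cite{V} Theorem 4.15.)
Filter by the total number of vertices. The only moves that preserve this
number are absorptions of terminal vertices. Such a move keeps $T$, adds
one vertex $v$ to $U$, and acts by the isomorphism $\partial_v\otimes\Id$.
So each tree $T$ contributes a cube on its set of terminal vertices. This
set is nonempty, and Lemma \ref{Lem:cube} applies.
\end{proof}

\section{\bf Koszul complex}\label{sec:3}
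In this section $\PP$ is quadratic. We abbreviate $\B\PP,\Z\PP,\M\PP$ to
$\B,\Z,\M$.

\subsection{}
Recall the product $A_1\bx A_2$ of two collections of bimodules. It is a
sum over two-level trees, with bivalent vertices allowed. Every path from a
leaf to a root meets exactly two vertices, first one labelled by $A_2$ and
then one labelled by $A_1$. Triple products use three levels. Let $\mu$
denote composition in a dioperad. The \emph{Koszul complex} of \cite{Ga}
\S5.1 is $\K=\K\PP=\PP\bx\Z$, with differential
\begin{equation}\label{eqn:d}
d:\ \PP\bx\Z\xrightarrow{\ \Id\bx\mu_{\PP^\perp}^*\ }\PP\bx\Z\bx\Z
\xrightarrow{\ \Phi\ }\PP\bx\PP\bx\Z
\xrightarrow{\ \mu_\PP\bx\Id\ }\PP\bx\Z .
\end{equation}
If the middle level consists of one trivalent vertex and otherwise of
bivalent ones, then $\Phi$ applies $\alpha$ at the trivalent vertex. On all
other summands $\Phi$ is zero.

\begin{Lem}\label{Lem:sub}
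For $m+n\geq3$ we have $(\M(m,n),d')=(\PP\bx\B)(m,n)$, and the inclusion
$\Z\subset\B$ makes $\K(m,n)$ a subcomplex of $(\M(m,n),d'+d'')$.
\end{Lem}
\begin{proof}
In a marked tree, regard each connected component of the unmarked part as
one vertex labelled by $\B$. Regard each marked vertex as a vertex labelled
by $\PP$. Put a bivalent vertex on every leaf that enters a marked vertex
and on every root that leaves an unmarked one. This is a reversible
construction of a two-level tree, which proves the first claim. In
particular $d'$ vanishes on $\K$.

Composition in $\PP^\perp$ is induced by grafting. So $\mu_{\PP^\perp}^*$
is the restriction to $\Z\subset\F(sE)$ of the map that cuts a tree into
two levels in all possible ways. The terms kept by $\Phi$ are those in
which a single vertex $v$ is cut off on the side of the roots; the possible
$v$ are the ready vertices. Then $\alpha$ acts as $\partial_v$, and
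$\mu_\PP\bx\Id$ as $c_{J(v)}$. Thus $d$ is the restriction of $d''$.
\end{proof}

\begin{Thm}\label{Thm:K}
For a quadratic dioperad $\PP$, the following are equivalent:\\
\emph{(a)} $\PP$ is Koszul;\\
\emph{(b)} $\K\PP(m,n)$ is exact whenever $(m,n)\neq(1,1)$.
\end{Thm}
\begin{proof}
Fix $(m,n)\neq(1,1)$, and suppose that $(\B/\Z)(m',n')$ is exact whenever
$m'+n'<m+n$. We claim that
\begin{equation}\label{eqn:shift}
H_r\big((\B/\Z)(m,n)\big)\cong H_{r-1}\big(\K(m,n)\big)
\quad\text{for all }r.
\end{equation}
The claim gives (a)$\Rightarrow$(b) at once, and (b)$\Rightarrow$(a) by
induction on $m+n$.

Filter $(\M/\K)(m,n)$ by $p=\sum_{v\in U}(|v|-2)$, which $d'$ preserves
and $d''$ increases. By Lemma \ref{Lem:sub}, the subquotients are sums,
over two-level trees, of the complexes
\[
\bigotimes_v\PP(v)\otimes
\Big(\bigotimes_w\B(w)\Big/\bigotimes_w\Z(w)\Big),
\]
where $v$ and $w$ run over the two levels. If $p>0$, then every $w$ has
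$|w|<m+n$ by (\ref{eqn:val}). The complex is then exact, by our assumption
and the K\"unneth formula. If $p=0$, nothing is marked and we get
$(\B/\Z)(m,n)$. So $\M/\K$ and $\B/\Z$ have the same homology in arity
$(m,n)$. As $\M(m,n)$ is exact by Proposition \ref{Prop:M}, the long exact
sequence of $\K\subset\M$ gives (\ref{eqn:shift}).
\end{proof}

\begin{Cor}\label{Cor:dual}
$\PP$ is Koszul if and only if $\PP^\perp$ is.
\end{Cor}
\begin{proof}
Let $\QQ=\PP^\perp$. The linear dual of $\K\PP=\PP\bx\QQ^*$ is
$\PP^*\bx\QQ$, and the transpose of (\ref{eqn:d}) is
$(\Id\bx\mu_\QQ)\Phi^*(\mu_\PP^*\bx\Id)$. Reverse all arrows in the trees.
Since $\QQ^\perp=\PP$ by \S\ref{sec:dual}, this turns the transpose into
formula (\ref{eqn:d}) for the opposite dioperad $\QQ^\op$, with $\alpha^*$
in the role of $\alpha$. Hence $\K\PP(m,n)^*\cong\K(\QQ^\op)(n,m)$.
Reversing arrows also identifies the bar complexes of $\QQ$ and $\QQ^\op$,
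up to the sign of the differential. Now apply Theorem \ref{Thm:K} to $\PP$
and to $\QQ^\op$.
\end{proof}

\section{\bf Lie bialgebra dioperad}\label{sec:4}

\subsection{}
Fix $m,n$ with $m+n\geq3$, and give the legs distinct powers of $2$ as
weights. The \emph{weight} of an edge at a vertex $v$ is the total weight
of the legs that it separates from $v$. Different edges at $v$ have
different weights, and contracting other edges does not change them.

A trivalent vertex is a \emph{join} if it has two incoming edges, and a
\emph{fork} if it has two outgoing edges. These two edges are its
\emph{arms}. An internal edge $e:u\to v$ of a trivalent tree is \emph{good}
in the following cases, and \emph{bad} otherwise:\\
(i) $u$ is a join and $v$ is a fork;\\
(ii) both are joins, and the lightest of their three arms other than $e$
is at $v$;\\
(iii) both are forks, and the lightest of their three arms other than $e$
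is at $u$.

A \emph{resolution} of a tree $T$ is a trivalent tree $S$ with $S/J=T$ for
some $J$. The edges in $J$ are called \emph{new}. The \emph{height} of $S$
is the pair $h(S)=(a,b)$, ordered lexicographically. Here $a$ is the number
of directed paths from a leaf to a root, and $b$ is the sum, over all
vertices, of the weights of their two arms.

\begin{Lem}\label{Lem:good}
Every tree $T$ has exactly one resolution $\widehat T$ whose new edges are
all good. Any other resolution of $T$ can be turned into $\widehat T$ by a
sequence of moves, each of which contracts one edge, resolves the resulting
$4$-valent vertex, and strictly increases the height.
\end{Lem}
\begin{proof}
The vertices of $T$ are resolved independently, and goodness of a new edge
depends only on the resolution of its own vertex and on the weights there.
So consider one vertex. If all new edges are good, none leads from a fork
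to a join. Hence the inputs are first joined into one edge, which then
forks into the outputs. The lightest input must enter the last join, since
otherwise the edge leaving the join that it enters would be bad. Repeating
this, we see that the inputs are joined one at a time, from heaviest to
lightest. Symmetrically, the outputs split off one at a time, from lightest
to heaviest. Conversely, all new edges of this resolution are good. This
proves the first claim.

Let $S$ be a resolution of $T$ with a bad new edge $e:u\to v$. Replace $S$
by $\widehat{S/e}$, which is again a resolution of $T$. If $u$ is a fork
and $v$ a join, then one input and one output of the pair $u,v$ become
connected by a directed path, and no connection is lost. So $a$ increases.
If both are joins, then $a$ is unchanged, and so is the contribution to $b$
of every vertex except $u$. The arms of $u$ become the two heaviest of the
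three, so $b$ increases. The case of two forks is symmetric. There are
finitely many resolutions, so the process stops, and it can stop only at
$\widehat T$.
\end{proof}

\begin{Prop}\label{Prop:T}
Let $\QQ$ be a dioperad in which every $\QQ(m,n)$ is one dimensional and
every composition map is nonzero. Then $\B\QQ(m,n)$ has homology only in
top degree.
\end{Prop}
\begin{proof}
(Cf.\ \cite{H} \S4.)
Each tree $T$ contributes a line to $\B\QQ(m,n)$, and the component of $d'$
from $T$ to $T/e$ is an isomorphism. Since $\widehat T$ is a resolution of
$T/e$, Lemma \ref{Lem:good} shows that either $\widehat{T/e}=\widehat T$ or
$h(\widehat{T/e})>h(\widehat T)$. We may therefore filter by
$h(\widehat T)$. The subquotients split into one summand for each trivalent
tree $S$, spanned by the trees $T$ with $\widehat T=S$. These are the trees
$S/J$, where $J$ is any set of good edges of $S$. If $S$ has a good edge,
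the summand is exact by Lemma \ref{Lem:cube}. If not, the summand is the
line of $S$, which lies in top degree.
\end{proof}

\subsection{}
The dioperad $\Bi$ is generated by an even antisymmetric bracket $l$ and an
even antisymmetric cobracket $\delta$. Write $f\cc ij g$ for the result of
feeding output $j$ of $g$ to input $i$ of $f$, and let $\sigma=(123)$. The
relations are
\begin{equation}\label{eqn:rel}
(l\cc11 l)(1+\sigma+\sigma^2),\qquad
(1+\sigma+\sigma^2)(\delta\cc11\delta),\qquad
\delta\cc11 l-\sum_{i,j=1}^{2}l\cc ij\delta .
\end{equation}
As operators on a vector space, the four terms of the last sum are
\begin{equation}\label{eqn:four}
\begin{aligned}
l\cc11\delta&=(l\otimes1)(23)(\delta\otimes1), &
l\cc12\delta&=(1\otimes l)(\delta\otimes1),\\
l\cc21\delta&=(l\otimes1)(1\otimes\delta), &
l\cc22\delta&=(1\otimes l)(12)(1\otimes\delta).
\end{aligned}
\end{equation}

\begin{Cor}\label{Cor:Bi}
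The quadratic dioperad $\Bi$ of Lie bialgebras has the Koszul property.
\end{Cor}
\begin{proof}
By Corollary \ref{Cor:dual}, it suffices to check the hypothesis of
Proposition \ref{Prop:T} for $\QQ=\Bi^\perp$. Its generators $\nu,\Delta$,
dual to $sl,s\delta$, are odd and antisymmetric. In each arity with
$m+n=4$, the corresponding relation in (\ref{eqn:rel}) spans $R(m,n)$, and
its terms form a basis of $\F(E)(m,n)$. Replacing $l,\delta$ by
$\nu,\Delta$ gives the dual basis, up to a common sign. So the relations of
$\QQ$ say that $\nu\cc11\nu$ and $\Delta\cc11\Delta$ are invariant under
$\sigma$, and that
\[
\nu\cc ij\Delta=-\Delta\cc11\nu\qquad(i,j=1,2).
\]
Thus any two resolutions of a $4$-valent vertex agree in $\QQ$ up to sign.
By Lemma \ref{Lem:good}, applied to the tree with one vertex, all trivalent
$(m,n)$-trees agree in $\QQ(m,n)$ up to sign.

It remains to see that these trees are nonzero in $\QQ$. Let $V$ be the
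line spanned by an odd vector $\xi$, and define odd antisymmetric
operations by $\nu(\xi\otimes\xi)=\xi$ and $\Delta(\xi)=\xi\otimes\xi$. The
even permutation $\sigma$ acts trivially on $V^{\otimes3}$. Write the four
operators (\ref{eqn:four}) with $\nu,\Delta$ in place of $l,\delta$. Each
transposition, and each factor $1\otimes\nu$ or $1\otimes\Delta$,
contributes a sign $-1$. So all four act on $V^{\otimes2}$ by $-1$, whereas
$\Delta\nu$ acts by $1$. Hence $V$ is a $\QQ$-algebra. Every trivalent tree
acts as a composite of isomorphisms between the lines $V^{\otimes k}$, and
so is nonzero in $\QQ$.
\end{proof}

{\bf Remarks.}
(1) The Frobenius dioperad $\Bi^!=\Lambda^{-1}\QQ$ also satisfies the
hypothesis of Proposition \ref{Prop:T}. Its cobar dual is the complex of
directed trees in the closing remarks of \cite{Ga}, and the computation of
its cohomology above does not use \S\ref{sec:2} or \S\ref{sec:3}.\\
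(2) Since $\Z\QQ=\Bi^*$, the proof of Proposition \ref{Prop:T} shows that
$\dim\Bi(m,n)$ is the number of trivalent $(m,n)$-trees without good edges.
A closed formula for this dimension is given in \cite{K2}.

\end{document}
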